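# The sharp constant for Bohr radii and monomial convergence on the ball of $\ell_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<p<2$ we prove that the Bohr radius of the unit ball of $\ell_p^n$ is asymptotic to $\kappa_p(\log n/n)^{1-1/p}$, where
$$\kappa_p^p=\sup_{t>0}\frac{p\log(1+t^2)}{2t^p}.$$
The asymptotic constant was previously known only for $p\ge2$. For every $1<p<\infty$ we also find the exact threshold for absolute convergence of the monomial expansions of bounded holomorphic functions on the unit ball of $\ell_p$.

## 1. Known results and new results

Throughout, $1<p<\infty$ and $1/p+1/q=1$. The open unit balls of the complex spaces $\ell_p^n$ and $\ell_p$ are $B_p^n$ and $B_p$. The majorant of a power series $f(w)=\sum c_\alpha w^\alpha$ is
$$Mf(z)=\sum_\alpha|c_\alpha z^\alpha|.$$
Polynomials always depend on finitely many variables, and $\|P\|=\sup_{B_p}|P|$. Put
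$$\kappa_p=\Big(\sup_{t>0}\frac{p\log(1+t^2)}{2t^p}\Big)^{1/p}\quad(1<p\le2),\qquad \kappa_p=1\quad(p\ge2).$$
The two definitions agree at $p=2$.

### 1.1. The Bohr radius

The Bohr radius $K(B_p^n)$ is the largest $r$ such that $Mf\le1$ on $rB_p^n$ whenever $f$ is holomorphic and $|f|\le1$ on $B_p^n$.

After work of Boas–Khavinson [7] and Boas [6], its order of magnitude
$$K(B_p^n)\asymp(\log n/n)^{1-1/\min(p,2)}$$
was found by Defant, Frerick, Ortega-Cerdà, Ounaïes and Seip [11] for the polydisc, and by Defant and Frerick [10] in general. Bayart, Pellegrino and Seoane-Sepúlveda [5] then proved that the Bohr radius of the polydisc is asymptotic to $\sqrt{\log n/n}$. Together with Boas's upper bound, this gives the same asymptotics for all $p\ge2$.

For $1<p<2$, to my knowledge, neither the existence nor the value of the corresponding limit was known; see [12] for a recent account. Optimizing the estimates of Bayart–Defant–Schlüters [4, Theorem 3.2] and Bayart [2] over the degree places $K(B_p^n)(n/\log n)^{1/q}$ asymptotically between $e^{-1/p}$ and $1$. Neither bound is the true value.

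**Theorem A.** *Let $1<p<2$. As $n\to\infty$,*
$$K(B_p^n)=\kappa_p\Big(\frac{\log n}{n}\Big)^{1-1/p}\Big(1+O_p\Big(\frac{\log\log n}{\log n}\Big)\Big).$$

In this range $e^{-1/p}<\kappa_p<1$. For example, $\kappa_{3/2}\approx0.648$. The error term has the same size as the one recently obtained for the polydisc by Pellegrino and Teixeira [16].

### 1.2. Monomial convergence

A holomorphic function on $B_p$ has a formal monomial expansion, determined by its restrictions to the balls $B_p^n$. For a family $\mathcal F$ of such functions let
$$\operatorname{mon}\mathcal F=\{z\in B_p: Mf(z)<\infty\text{ for all }f\in\mathcal F\}.$$
Write $z^*$ for the decreasing rearrangement of $|z|$.

For the infinite polydisc, Bayart, Defant, Frerick, Maestre and Sevilla-Peris [3] found the exact threshold for bounded functions. Convergence holds if $\limsup_n(\log n)^{-1}\sum_{j\le n}(z_j^*)^2<1$, and fails if this limsup exceeds $1$.

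The problem for $1<p<\infty$ was studied in [14], [4] and [15]. For $1<p\le2$ put
$$S_n(z)=\sum_{j\le n}z_j^*,\qquad L_p(z)=\limsup_{n\to\infty}\frac{S_n(z)}{(\log n)^{1/q}}.$$
For $p\ge2$ let $1/s=1/2+1/p$ and put
$$S_n(z)=\Big(\sum_{j\le n}(z_j^*)^s\Big)^{1/s},\qquad L_p(z)=\limsup_{n\to\infty}\frac{S_n(z)}{(\log n)^{1/2}}.$$
The best result for $1<p\le2$ is due to Galicer, Mansilla, Muro and Sevilla-Peris [15, Theorem 5.1]:
$$\{z:\|z\|_p^p+2eC_pL_p(z)^p<1\}\subset\operatorname{mon}H^\infty(B_p)\subset\{z\in B_p:L_p(z)\le1\},$$
where $C_p$ is an embedding constant. For $p>2$ the set lies between $B_p\cap\ell_s$ and $B_p\cap\ell_{s+\varepsilon}$ [14], and further sufficient conditions are given in [4]. Wang [17] recently determined the convergence sets of two other families: all holomorphic functions, and the polynomials of a fixed degree.

We close the gap for bounded functions by a Cauchy–Hadamard formula. Define, with values in $[0,\infty]$,
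$$\chi_m(z)=\sup\{MP(z):P\text{ is }m\text{-homogeneous},\ \|P\|\le1\},\qquad R(z)=\limsup_{m\to\infty}\chi_m(z)^{1/m}.$$
Let $H_b(B_p)$ be the space of holomorphic functions on $B_p$ that are bounded on $rB_p$ for each $r<1$.

**Theorem B.** *Let $1<p<\infty$. For every $z\in\ell_p$,*
$$R(z)^p=\|z\|_p^p+\big(L_p(z)/\kappa_p\big)^p.$$
*Consequently*
$$\Big\{z:\|z\|_p^p+\frac{L_p(z)^p}{\kappa_p^p}<1\Big\}\subset\operatorname{mon}H^\infty(B_p)\subset\Big\{z:\|z\|_p^p+\frac{L_p(z)^p}{\kappa_p^p}\le1\Big\},$$
*and $\operatorname{mon}H_b(B_p)$ equals the set on the left.*

As with the criterion of [3], this does not decide membership in $\operatorname{mon}H^\infty$ for points exactly on the threshold.

### 1.3. Method

The starting point is the argument behind the high-order Schwarz–Pick estimates of Dai, Chen and Pan [9, Lemma 1 and Theorems 1, 2, 5]. They apply Parseval's identity to a vector-valued map on a torus inscribed in the ball, and optimize the radii of the torus. Averaging over roots of unity supplies the factor $1-|f(0)|^2$.

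We choose the radii at random. A typical coordinate is switched off with high probability, and otherwise runs over a circle of one optimal radius. This produces the constant $\kappa_p$, and a Gaussian polynomial with square-free monomials shows that nothing is lost.

Several other ideas are borrowed. Splitting off one variable in $\ell_q$ comes from [4]. Gaussian comparison was applied to Bohr radii in [13]. Dyadic blocks are used in a similar way in [17]. Section 5.4 adapts the argument of [3].

## 2. Standard tools

We write $\kappa=\kappa_p$. In Sections 2–4, constants $C$ depend only on $p$. For $t\ge0$ we have
$$1+t^2\le\exp\big(2(\kappa t)^p/p\big)\qquad(1<p\le2),\tag{1}$$
$$t^m(e/m)^{m/p}\le\exp(t^p/p)\qquad(m\ge1).\tag{2}$$
The first is the definition of $\kappa$. The second follows from $ex\le e^x$.

Let $P$ be $m$-homogeneous and bounded by $1$ on the closed unit ball of a normed space. For $w,h_1,\dots,h_k$ in that ball, Cauchy's formula on circles of radius $1/m$ gives
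$$|D^kP(w)[h_1,\dots,h_k]|\le m^k(1+k/m)^m\le(em)^k.\tag{3}$$

We use four known results.

* **Wiener's inequality.** If $f=c_0+\sum_{m\ge1}P_m$ is the homogeneous expansion of a function with $|f|\le1$ on $B_p^n$, then $\|P_m\|\le1-|c_0|^2$. This is the one-variable case of [9, Theorem 1], applied on each complex line through $0$.
* **Sudakov–Fernique inequality.** If $X,Y$ are continuous centered real Gaussian processes on a compact set and $\mathbb E(X_w-X_{w'})^2\le\mathbb E(Y_w-Y_{w'})^2$ for all $w,w'$, then $\mathbb E\sup X\le\mathbb E\sup Y$.
* **Bohnenblust–Hille inequality** [8]. The $\ell_{2k/(k+1)}$ norm of the coefficients of a $k$-linear form on $\ell_\infty^n$ is at most $C_k$ times the norm of the form, with $C_k$ independent of $n$.
* **Hypercontractivity** [18, 1]. If $Q$ is homogeneous of degree at most $m$ and $1\le a\le2$, then $\|Q\|_{L^2(\mathbb T^n)}\le(2/a)^{m/2}\|Q\|_{L^a(\mathbb T^n)}$.

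The last two are needed only for Theorem B with $p\ge2$.

## 3. Parseval's identity on a random torus

In this section $1<p<2$.

**Lemma 1.** *There is $C_0=C_0(p)$ with the following property. For each $x>0$ there is a compactly supported, rotation-invariant probability measure $\mu\ne\delta_0$ on $\mathbb C$ such that the numbers*
$$Z=\int e^{2|w|^p/p}\,d\mu,\qquad b_k=\int|w|^{2k}\,d\mu,\qquad H=\sum_{k\ge0}\frac{x^{2k}}{b_k}$$
*satisfy $ZH\le\exp(2x/\kappa+2C_0x^p)$.*

*Proof.* Since $p<2$, the function in the definition of $\kappa$ tends to $0$ at $0$ and at $\infty$. So its supremum is attained at some $t_0>0$. Put $u=\kappa t_0$, so that
$$e^{2u^p/p}=1+t_0^2.$$
Let $\sigma_r$ be the uniform probability measure on the circle $|w|=r$, and let $x_0=\min(\kappa t_0^2,u/2)$.

If $x\le x_0$, take
$$\mu=(1-\theta)\delta_0+\theta\sigma_u,\qquad\theta=\frac{x}{\kappa t_0^2}.$$
Then $b_0=1$ and $b_k=\theta u^{2k}$ for $k\ge1$. Hence
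$$Z=1+\theta t_0^2=1+\frac x\kappa,\qquad H=1+\frac{x/\kappa}{1-x^2/u^2}\le1+\frac x\kappa+\frac{4x^3}{3\kappa u^2}.$$
As $x^3\le x_0^{3-p}x^p$, the claim follows.

If $x>x_0$, take $\mu=\sigma_{2x}$. Then $ZH=\frac43\exp(2(2x)^p/p)\le\exp(2C_0x^p)$ for $C_0$ large enough. ∎

**Lemma 2.** *Let $g_1,\dots,g_N$ be polynomials on $\mathbb C^n$ such that*
$$\|(g_j(w))_j\|_q\le\exp(\|w\|_p^p/p)\qquad(w\in\mathbb C^n).$$
*Then for all $x\in\mathbb C^n$,*
$$\|(Mg_j(x))_j\|_q\le\exp\big(\|x\|_1/\kappa+C_0\|x\|_p^p\big).$$

*Proof.* Only the moduli of the $x_i$ matter, and by continuity we may assume all $x_i>0$. Let $\mu_i,Z_i,H_i$ be given by Lemma 1 for $x_i$. Put
$$\mu=\bigotimes_i\mu_i,\qquad Z=\prod_iZ_i,\qquad H=\prod_iH_i,\qquad\Phi(w)=\|w\|_p^p/p.$$
The monomials are orthogonal in $L^2(\mu)$, and $\sum_\alpha x^{2\alpha}/\|w^\alpha\|_{L^2(\mu)}^2=H$. By Cauchy–Schwarz and Parseval,
$$Mg_j(x)^2\le H\int|g_j|^2\,d\mu=ZH\int|g_je^{-\Phi}|^2\,d\nu,$$
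where $d\nu=Z^{-1}e^{2\Phi}d\mu$ is a probability measure. Since $q\ge2$, Jensen's inequality gives
$$\sum_jMg_j(x)^q\le(ZH)^{q/2}\int\sum_j|g_je^{-\Phi}|^q\,d\nu\le(ZH)^{q/2}.$$
Now apply the bound of Lemma 1 in each coordinate. ∎

**Proposition 3.** *Let $P$ be $m$-homogeneous on $\mathbb C^n$, with $m\ge1$ and $\|P\|\le1$. For all $z\in\mathbb C^n$,*
$$\big\|(M(\partial_jP)(z))_j\big\|_q\le em\,\exp\Big(C_0m\|z\|_p^p+\frac1q\Big(\frac{\|z\|_1}{\kappa}\Big)^q\Big).$$

*Proof.* Let $k=m-1$. By (3), duality and homogeneity, $\|\nabla P(w)\|_q\le em\|w\|_p^k$. This settles $k=0$. For $k\ge1$, inequality (2) gives
$$\|\nabla P(w)\|_q\le em(k/e)^{k/p}\exp(\|w\|_p^p/p).$$
Apply Lemma 2 at $x=k^{1/p}z$ and divide by $k^{k/p}$:
$$\big\|(M(\partial_jP)(z))_j\big\|_q\le em\exp\Big(-\frac kp+k^{1/p}\frac{\|z\|_1}\kappa+C_0k\|z\|_p^p\Big).$$
Young's inequality $k^{1/p}t\le k/p+t^q/q$ finishes the proof. ∎

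## 4. Proof of Theorem A

### 4.1. The lower bound

Let $n$ be large and put
$$\ell=\log n,\qquad a=\ell-(q+2)\log\ell,\qquad\rho=\kappa(a/n)^{1/q}.$$
Then $C_0\rho^p\le1/\ell$ and $\rho e^{a/q}\le\kappa\ell^{-1-1/q}$.

Let $\|z\|_p\le\rho$. Then $\|z\|_1\le n^{1/q}\rho=\kappa a^{1/q}$. For an $m$-homogeneous $P$, Euler's identity reads
$$m\,MP(z)=\sum_j|z_j|\,M(\partial_jP)(z).$$
Hölder's inequality and Proposition 3 therefore give
$$MP(z)\le e\rho\,e^{a/q}e^{C_0m\rho^p}\|P\|\le e\kappa\,\ell^{-1-1/q}e^{m/\ell}\|P\|.$$

Let $|f|\le1$ on $B_p^n$, with constant term $c_0$. By Wiener's inequality and $\sum_{m\ge1}e^{-m/\ell}\le\ell$,
$$Mf(e^{-2/\ell}z)\le|c_0|+(1-|c_0|^2)\,e\kappa\,\ell^{-1/q}\le|c_0|+\frac{1-|c_0|^2}2\le1$$
for large $n$. Thus $K(B_p^n)\ge e^{-2/\ell}\rho$, which is the required lower bound.

### 4.2. Gaussian square-free polynomials

Let $e_m$ denote the $m$th elementary symmetric polynomial. The next lemma includes the case $p=2$, which is needed in Section 5.

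**Lemma 4.** *Let $1<p\le2$, $m\ge1$ and $y\in[0,\infty)^n$. Then*
$$e_m(y)\le Cm^2n^{1/q}\kappa^m(e/m)^{m/p}\chi_m(y).$$

*Proof.* We may assume $m\le n$. Put $A_0=1$ and $A_k=\kappa^k(e/k)^{k/p}$ for $k\geq 1$. If $\|w\|_p\le1$ and $\lambda>0$, then (1) gives
$$\lambda^{2k}e_k(|w_1|^2,\dots,|w_n|^2)\le\prod_i(1+\lambda^2|w_i|^2)\le\exp\big(2(\kappa\lambda)^p/p\big).$$
Taking $\lambda=k^{1/p}/\kappa$ yields $e_k(|w_1|^2,\dots,|w_n|^2)\le A_k^2$. This also holds for $k=0$.

For $I\subset\{1,\dots,n\}$ write $w^I=\prod_{i\in I}w_i$, and let $F(w)=(w^I)_{|I|=m}$. For $\|w\|_p\le1$,
$$\|DF(w)h\|_2^2=\sum_{|I|=m}\Big|\sum_{j\in I}h_jw^{I\setminus\{j\}}\Big|^2\le m\sum_j|h_j|^2\sum_{I\ni j}|w^{I\setminus\{j\}}|^2\le mA_{m-1}^2\|h\|_2^2.$$
The ball is convex, so $F$ is Lipschitz on it for the Euclidean norms, with constant
$$\Lambda=\sqrt m\,A_{m-1}\le\kappa^{-1}m^{1/2+1/p}A_m\le Cm^2A_m.$$

Let $g_I$ and $\gamma_j$ be complex random variables whose real and imaginary parts are independent standard Gaussians. Put $G(w)=\sum_{|I|=m}g_Iw^I$. By homogeneity, $\|G\|=\sup_{\|w\|_p\le1}\operatorname{Re}G(w)$.

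The processes $\operatorname{Re}G(w)$ and $\Lambda\operatorname{Re}\sum_j\gamma_jw_j$ have increment variances $\|F(w)-F(w')\|_2^2$ and $\Lambda^2\|w-w'\|_2^2$. By Sudakov–Fernique,
$$\mathbb E\|G\|\le\Lambda\,\mathbb E\|\gamma\|_q\le C\Lambda n^{1/q}.$$
Finally, take expectations in $MG(y)\le\chi_m(y)\|G\|$. The left side has expectation $\sqrt{\pi/2}\,e_m(y)$. ∎

### 4.3. The upper bound

Let $K=K(B_p^n)$, $y=Kn^{-1/p}(1,\dots,1)$ and $m=\lceil\log n\rceil$. By the definition of $K$ and continuity, $\chi_m(y)\le1$. Since $m^2/n\to0$, Stirling's formula gives $\binom nm\ge(en/m)^m/(Cm)$. Lemma 4 now yields
$$K^mn^{m/q}(e/m)^m\le Cm^3n^{1/q}\kappa^m(e/m)^{m/p}.$$
As $n^{1/m}\le e$, we obtain
$$K\le(Cm^3)^{1/m}\kappa\,(m/n)^{1/q}.$$
This is the required upper bound, and Theorem A is proved. ∎

## 5. Proof of Theorem B

Write $L=L_p$. In this section constants may depend on the sequence under consideration and on auxiliary parameters. They never depend on $m$, $n$, $N$, $\lambda$ or the polynomial $P$. The constant $C_0$ is still that of Lemma 1.

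Permuting variables, or setting some of them to zero, does not increase the norm of a polynomial. So $\chi_m(z)=\chi_m(z^*)$, and we may assume that $z$ is nonnegative and nonincreasing. The tails
$$z^{(d)}=(z_{d+1},z_{d+2},\dots)$$
satisfy $\|z^{(d)}\|_p\to0$. They also satisfy $L(z^{(d)})=L(z)$, because $S_n(z^{(d)})\le S_n(z)\le S_n(z^{(d)})+S_d(z)$.

Multiplication by $w_1$ shows that $\chi_{m+1}(z)\ge z_1\chi_m(z)$. Hence $R(z)<\infty$ implies that every $\chi_m(z)$ is finite.

### 5.1. Removing finitely many coordinates

**Lemma 5.** $R(z)^p=z_1^p+R(z^{(1)})^p$.

*Proof.* Let $y=z^{(1)}$. Since $R(z)\ge R(y)$, we may assume $R(y)<\infty$.

If $Q$ is $l$-homogeneous in $w_2,w_3,\dots$ and $k+l=m$, then
$$\|w_1^kQ\|=T_{k,l}\|Q\|,\qquad T_{k,l}=(k^kl^l/m^m)^{1/p},$$
with $0^0=1$. Every $m$-homogeneous $P$ has the form $\sum_kw_1^kQ_{m-k}$. Averaging over rotations of $w_1$ shows that each summand has norm at most $\|P\|$. Therefore
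$$\max_{k+l=m}\frac{z_1^k\chi_l(y)}{T_{k,l}}\le\chi_m(z)\le\sum_{k+l=m}\frac{z_1^k\chi_l(y)}{T_{k,l}}.$$

Put $a=z_1^p$ and $D_m=\sum_l\binom mla^{m-l}\chi_l(y)^p$. The standard bounds $\binom ml\le T_{k,l}^{-p}\le(m+1)\binom ml$ give
$$(m+1)^{-1}D_m\le\chi_m(z)^p\le(m+1)^{p+1}D_m.$$
So $R(z)^p=\limsup D_m^{1/m}$.

For $t>0$ with $at<1$, summing nonnegative terms gives
$$\sum_mD_mt^m=\frac1{1-at}\sum_l\chi_l(y)^p\Big(\frac t{1-at}\Big)^l.$$
If $at\ge1$, the left side diverges because $D_m\ge a^m$. Its radius of convergence is therefore $1/(a+R(y)^p)$. ∎

By Lemma 5, the numbers $R(z^{(d)})$ decrease to a limit $R_\infty\in[0,\infty]$, and
$$R(z)^p=\|z\|_p^p+R_\infty^p.$$
It remains to show that $R_\infty=L(z)/\kappa$.

### 5.2. The inequality $L(z)\le\kappa R_\infty$

Suppose $R_\infty<b<\infty$. For large $d$, the tail $y=z^{(d)}$ has $R(y)<b$. So there is $b_1<b$ with $\chi_m(y)\le Cb_1^m$ for all $m$.

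*Case $p\le2$.* Apply Lemma 4 to $(y_1,\dots,y_n)$ and use (2). For every $\lambda>0$,
$$\prod_{j\le n}(1+\lambda y_j)\le1+Cn^{1/q}\sum_{m\ge1}m^2\Big(\frac{b_1}b\Big)^m(\lambda\kappa b)^m\Big(\frac em\Big)^{m/p}\le C'n^{1/q}e^{(\lambda\kappa b)^p/p}.$$
For $t\ge0$ and $1<p\le2$ we have $\log(1+t)\ge t-t^p$. Hence
$$\lambda S_n(y)\le\log C'+\frac{\log n}q+\frac{(\lambda\kappa b)^p}p+\lambda^p\|y\|_p^p.$$
Take $\lambda=(\log n)^{1/p}/(\kappa b)$, divide by $\log n$ and let $n\to\infty$:
$$\frac{L(z)}{\kappa b}\le1+\frac{\|y\|_p^p}{(\kappa b)^p}.$$
Letting $d\to\infty$ gives $L(z)\le\kappa b$.

*Case $p>2$.* We may assume $y\ne0$. Fix $n$, and let $\Delta$ be the diagonal map with entries $(y_j/S_n(y))^{s-1}$ for $j\le n$. These entries have norm $1$ in $\ell_{s'}$, where $1/s'=1-1/s=1/2-1/p$. By Hölder's inequality, $\Delta:\ell_p^n\to\ell_2^n$ is a contraction.

The vector $v=\Delta(y_1,\dots,y_n)$ satisfies $\|v\|_1=S_n(y)$ and $\|v\|_2\le\|y\|_p$. Composing polynomials with $\Delta$ shows that $\chi_m(v)$, computed for the $\ell_2$ ball, is at most $\chi_m(y)$, computed for the $\ell_p$ ball. It is therefore at most $Cb_1^m$, uniformly in $n$.

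The preceding computation, applied to $v$ with exponent $2$, gives
$$\lambda S_n(y)\le\log C'+\tfrac12\log n+\tfrac12(\lambda b)^2+\lambda^2\|y\|_p^2.$$
Take $\lambda=\sqrt{\log n}/b$. Letting $n\to\infty$ and then $d\to\infty$ gives $L(z)\le b$.

In both cases, let $b$ decrease to $R_\infty$.

### 5.3. The reverse inequality for $p<2$

Both $R_\infty$ and $L$ are positively homogeneous in $z$. So it suffices, here and in Section 5.4, to prove that $L(z)<\kappa$ implies $R_\infty\le1$.

Let $y=z^{(d)}$. Choose $0<b<1$ and $A>0$ such that
$$(S_n(y)/\kappa)^q\le b\log n+A\qquad(n\ge1).$$
Let $P$ be $m$-homogeneous with $\|P\|\le1$. For $N=1,2,4,\dots$, let $\Sigma_N$ be the contribution to $MP(y)$ of the monomials whose largest variable index lies in $[N,2N)$. Let $P_N$ be obtained from $P$ by setting $w_j=0$ for $j\ge2N$. By Hölder's inequality and Proposition 3,
$$\Sigma_N\le\sum_{N\le j<2N}y_jM(\partial_jP_N)(y)\le N^{1/p}y_N\cdot em\,e^{C_0m\|y\|_p^p}\big(e^A(2N)^b\big)^{1/q}.$$
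Since $y_N\le S_N(y)/N$, this gives
$$\Sigma_N\le Cm\,e^{C_0m\|y\|_p^p}N^{-(1-b)/q}(\log2N)^{1/q}.$$
The right side is summable over dyadic $N$. Hence $R(y)\le\exp(C_0\|y\|_p^p)$. Letting $d\to\infty$ gives $R_\infty\le1$.

### 5.4. The reverse inequality for $p\ge2$

Assume $L(z)^2<b<1$. Choose $0<\varepsilon<1/2$ with
$$b'=\frac b{(1-2\varepsilon)^2(1-\varepsilon^2)}<1.$$
Take $d$ so large that $y=z^{(d)}$ has $\|y\|_p\le\varepsilon^2$. We may assume $y\ne0$. Choose $A$ with $S_n(y)^2\le b\log n+A$ for all $n$. We show that $R(y)\le1$.

*A polydisc estimate.* Fix $k\ge2$, and put $a=2k/(k+1)$ and $a'=2k/(k-1)$. Let $m\ge k$, and let $Q$ be $m$-homogeneous and bounded by $1$ on the polydisc. For $\mathbf j\in\mathbb N^k$ write $\partial_{\mathbf j}=\partial_{j_1}\cdots\partial_{j_k}$.

By (3) and the Bohnenblust–Hille inequality, $\sum_{\mathbf j}|\partial_{\mathbf j}Q(w)|^a\le(Cm^k)^a$ at each point of the torus. Integrating and using hypercontractivity, we get
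$$\Big(\sum_{\mathbf j}\|\partial_{\mathbf j}Q\|_{L^2}^a\Big)^{1/a}\le Cm^k(1+1/k)^{m/2}.\tag{4}$$

*A polydisc for each scale.* Let $h_j=c\,j^{-1/p}/\log(j+1)$, with $c$ chosen so that $\|h\|_p=1$. For dyadic $N$ put
$$u_j=(1-2\varepsilon)\Big(\frac{y_j}{S_{2N}(y)}\Big)^{s/p}\mathbf 1_{j\le2N}+\varepsilon\frac{y_j}{\|y\|_p}+\varepsilon h_j,\qquad v_j=\frac{y_j}{u_j}.$$
Then $\|u\|_p\le1$. The three summands of $u_j$ give, respectively,
$$\sum_{j\le2N}v_j^2\le\frac{S_{2N}(y)^2}{(1-2\varepsilon)^2},\qquad v_j\le\varepsilon,\qquad v_j\le Cj^{-1/2}\log^{3/2}(j+1).\tag{5}$$
The first bound uses $2-2s/p=s$. The third uses $y_j\le j^{-1/s}S_j(y)$.

*Summation.* Let $P$ be $m$-homogeneous with $\|P\|\le1$. List the variable indices of each monomial with multiplicity. Let $\Sigma_N$ be the contribution to $MP(y)$ of the monomials whose $k$th largest index lies in $[N,2N)$.

The polynomial $Q(w)=P(u_1w_1,u_2w_2,\dots)$ is bounded by $1$ on the polydisc, and the same monomials contribute $\Sigma_N$ to $MQ(v)$. Each of them has the form $w^\beta w_{j_1}\cdots w_{j_k}$, with $\beta$ supported in $[1,2N)$ and all $j_i\ge N$. The coefficient of $w^\beta$ in $\partial_{\mathbf j}Q$ is a positive integer multiple of the coefficient of this monomial in $Q$. Cauchy–Schwarz in $\beta$ therefore gives
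$$\Sigma_N\le\prod_{i<2N}(1-v_i^2)^{-1/2}\sum_{j_1,\dots,j_k\ge N}v_{j_1}\cdots v_{j_k}\|\partial_{\mathbf j}Q\|_{L^2}.$$

By (5), the product is at most
$$\exp\Big(\frac{1}{2(1-\varepsilon^2)}\sum_{i<2N}v_i^2\Big)\le CN^{b'/2},$$
and
$$\Big(\sum_{j\ge N}v_j^{a'}\Big)^{k/a'}\le CN^{-1/2}(\log2N)^{3k/2}.$$
Hölder's inequality and (4) now give
$$\Sigma_N\le Cm^k(1+1/k)^{m/2}N^{-(1-b')/2}(\log2N)^{3k/2}.$$
Summing over dyadic $N$ yields $R(y)\le(1+1/k)^{1/2}$. Since $k$ is arbitrary, $R_\infty\le R(y)\le1$.

This proves the formula for $R(z)$.

### 5.5. The convergence sets

Suppose $R(z)<r<1$ and $f\in H_b(B_p)$. The $m$-homogeneous part of $f$, restricted to finitely many variables, has norm at most $r^{-m}\sup_{rB_p}|f|$. Hence
$$Mf(z)\le\sup_{rB_p}|f|\cdot\sum_mr^{-m}\chi_m(z)<\infty.$$
So $\{R<1\}\subset\operatorname{mon}H_b(B_p)\subset\operatorname{mon}H^\infty(B_p)$.

Conversely, $f\mapsto Mf(z)$ is a supremum of continuous seminorms, both on the Banach space $H^\infty(B_p)$ and on the Fréchet space $H_b(B_p)$. If it is finite on either space, it is continuous there by the uniform boundedness principle.

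For $z\in\operatorname{mon}H^\infty(B_p)$ this gives $\sup_m\chi_m(z)<\infty$, so $R(z)\le1$. For $z\in\operatorname{mon}H_b(B_p)$ it gives $Mf(z)\le C\sup_{rB_p}|f|$ for some $r<1$. Then $\chi_m(z)\le Cr^m$, so $R(z)<1$. Theorem B is proved. ∎
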